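\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gin}{gin}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

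\begin{document}

\title{Pointed rational curves, Slopes, and Syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two prime ideals attached to the complete graph on $n$ vertices: the ideal of the moduli space $\Mbar_{0,n+1}$ in $\PP^1\times\cdots\times\PP^{n-2}$, and the ideal of relations among the slopes of the lines joining $n$ points in the plane. For the first we write down a minimal generating set, over any field, with one generator for each set of at least four vertices. We also show that all of its monomial initial ideals are squarefree and Cohen--Macaulay. This proves a conjecture of Monin and Rana. The first ideal turns out to be a flat degeneration of the second. Martin conjectured that the second is generated by cubics. We prove this in every characteristic other than $2$, and we show that it fails in characteristic $2$ for all $n\geq 5$.
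\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

The moduli space $\Mbar_{0,n+1}$ of stable rational curves with $n+1$ marked points comes with natural maps to projective spaces, introduced by Kapranov (\cite{Kapranov}). Keel and Tevelev (\cite{KT}) combined them with the forgetful maps to obtain a closed embedding
\[
\Mbar_{0,n+1}\hookrightarrow \PP^1\times\PP^2\times\cdots\times\PP^{n-2}\ ,
\]
through which the log canonical embedding factors. The multidegrees of this embedding count certain parking functions (\cite{CGM}).

\medskip

Our subject is the multihomogeneous prime ideal $J_n$ of the image. It can be described without any moduli theory. Take one variable $x_{ij}$ for each edge of the complete graph on $\{1,\ldots,n\}$. Then $J_n$ consists of the relations among the rational functions $t_i/(p_i-p_j)$ with $i>j$. The same polynomial ring contains the ideal $I_n$ of relations among the slopes $(y_i-y_j)/(p_i-p_j)$ of the lines joining $n$ points $(p_i,y_i)$ in the plane. This second ideal comes from Martin's theory of graph varieties (\cite{Martin03}). In \cite{Martin06} he showed that $I_n$ has a Gr\"obner basis indexed by the wheel subgraphs, and that its quotient is Cohen--Macaulay of degree $(2n-5)!!$.

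\medskip

In this paper we study the minimal generators of $J_n$ and $I_n$. Monin and Rana \cite{MR} found $\binom n4$ cubics in $J_n$ and conjectured that they cut out the moduli space as a scheme. This was proved by Gillespie, Griffin, and Levinson \cite{GGL}. The cubics do not generate $J_n$, however. For the prime ideal itself, Monin and Rana made a second conjecture on the basis of computations:
\begin{itemize}
\item[(a)] $J_n$ is minimally generated by $\binom{n}{d+1}$ polynomials of degree $d$, for $d=3,\ldots,n-1$;
\item[(b)] its degree is $(2n-5)!!$;
\item[(c)] its lexicographic initial ideal is squarefree and Cohen--Macaulay.
\end{itemize}
Part (b) is a theorem of Cavalieri, Gillespie, and Monin \cite{CGM}. We know of no earlier proof of (a) or (c). For the slope ideal, Martin conjectured that the $\binom n4$ cubics coming from the complete subgraphs on four vertices already generate $I_n$ (see \cite{Martin06,Enkosky}). This has been checked by computer for small $n$, and Enkosky \cite{Enkosky} showed that the cubics have the correct zero set.

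\medskip

We prove the conjecture of Monin and Rana over an arbitrary field (Theorem~\ref{thm:MR} and Corollary~\ref{cor:initial}), with (c) valid for every term order. We show that $J_n$ is the initial ideal of $I_n$ for a simple weight (Theorem~\ref{thm:degeneration}), which explains why the two ideals have the same degree. Finally we settle Martin's conjecture (Theorem~\ref{thm:Martin}): for $n\geq5$, the cubics generate $I_n$ if and only if the characteristic is not $2$.

\medskip

The generators of $J_n$ are indexed by chains $a_0<a_1<\cdots<a_d$ of vertices with $d\geq 3$. The generator attached to such a chain is
\[
(x_{a_da_1}-x_{a_da_0})\prod_{s=2}^{d}x_{a_sa_{s-1}}\ -\ x_{a_da_1}\prod_{s=2}^{d}(x_{a_sa_{s-1}}-x_{a_sa_0})\ .
\]
Our proof lifts syzygies in the spirit of the work of Mohammadi and Shokrieh \cite{MS} on the ideal of linear equivalence of divisors on a graph. They order their combinatorial objects so that Schreyer's construction produces the syzygy of a flag as a lift of the one attached to a shorter flag. They then establish minimality by induction, contracting connected sets of vertices, and their Betti numbers are sums over connected partitions. We run a similar recursion on the number of marked points instead of the homological degree. For a suitable order, the leading coefficient of an equation in $J_n$ is a syzygy modulo $J_{n-1}$, and we show that every such syzygy lifts. Contracting an edge undoes the lift, and this gives minimality. Unlike in \cite{MS}, the lifted generators are highly redundant. We remove the redundancy by a calculation with Hamiltonian cycles, and this is where the prime $2$ appears.

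\medskip

We proceed in the following order. In \S\ref{sec:background} we define the two ideals and three gradings. In \S\ref{sec:comalg} we collect the facts that we need about initial ideals, and we prove (c). In \S\ref{sec:det} we introduce a family of determinants lying in our ideals. We lift syzygies in \S\ref{sec:syz} to show that these determinants generate. In \S\ref{sec:min} we decide which of them are needed, and in \S\ref{sec:betti} we record the resulting first Betti numbers and Hilbert functions.

\medskip

Some of our tools have appeared in related settings. A filtration like that of \S\ref{sec:syz} is used for vector bundles in \cite{KT}. The grading by partitions is modeled on Terao's decomposition of the algebra of reciprocals of linear forms (\cite{Terao}). The determinants in \S\ref{sec:det} that lie in $I_n$ are combinations of Martin's tree polynomials. The argument in \S\ref{sec:comalg} follows the treatment of closures of linear spaces in \cite{AB,CDG2}, which Berget and Fink \cite{BF} have extended, over the complex numbers, to coordinatewise quotients of two linear spaces. Our contribution to (c) is therefore mainly the observation that $J_n$ has this form.

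%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Definitions and background}
\label{sec:background}

\subsection{Edges and divisors}
We fix a field $K$ and write $[n]=\{1,\ldots,n\}$. An {\em edge} is a two-element subset of $[n]$, and its {\em head} is its larger element. For $A\subseteq[n]$ let $\Div(A)$ be the free abelian group on the symbols $(a)$ with $a\in A$. Let $\Div^0(A)$ be the subgroup of elements whose coefficients add up to zero.

Let $E(A)$ be the $K$-vector space with basis $\{\eps_{ij}: i,j\in A,\ i>j\}$, and put $\eps_{ji}=-\eps_{ij}$. For $B\subseteq A$ we regard $E(B)$ as a subspace of $E(A)$.

\subsection{The polynomial ring and the two ideals}
Let $R_n$ be the polynomial ring over $K$ with one variable $x_{ij}=x_{ji}$ for each edge, and let $\mf$ be the ideal generated by the variables. We identify a monomial with a multigraph on $[n]$.

\subsubsection{Gradings}\label{sec:grade}
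We attach three invariants to a monomial:
\begin{itemize}
\item[(i)] its {\em degree}, the number of its edges;
\item[(ii)] its {\em multidegree} in $\Div([n])$, the sum of the heads of its edges;
\item[(iii)] its {\em partition}, the partition of $[n]$ into its connected components.
\end{itemize}
The partition of a product is the join of the partitions of the factors. Hence, if all monomials of $f$ have the same partition, the same is true of $\mu f$ for any monomial $\mu$. We call a polynomial {\em multihomogeneous} if all of its monomials have the same multidegree.

\subsubsection{The ideals $I_n$ and $J_n$}
Let $p_i,y_i,t_i$ be indeterminates, for $i\in[n]$.

\begin{Definition}
The {\em slope ideal} $I_n$ and the {\em moduli ideal} $J_n$ are the kernels of the $K$-algebra homomorphisms
\[
\begin{aligned}
\sigma&:R_n\to K(p,y)\ , &\qquad x_{ij}&\mapsto \frac{y_i-y_j}{p_i-p_j}\ ,\\
\phi&:R_n\to K(p,t)\ , &\qquad x_{ij}&\mapsto \frac{t_i}{p_i-p_j}\quad (i>j)\ .
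\end{aligned}
\]
\end{Definition}

Both ideals are prime and homogeneous. Comparing degrees in the $t_i$ shows that $J_n$ is multihomogeneous.

\begin{Remark}\label{rmk:moduli}
Let the marked points of a smooth rational curve be $\infty,p_1,\ldots,p_n$. For $3\leq i\leq n$, the component in $\PP^{i-2}$ of the Keel--Tevelev embedding is
\[
\Big[\frac1{p_i-p_1}:\cdots:\frac1{p_i-p_{i-1}}\Big]
\]
(see \cite{MR,GGL}). So the ideal of \cite{MR} consists of the elements of $J_n$ that do not involve $x_{12}$. These elements generate $J_n$, because $x_{12}$ is the only variable with head $2$ and $J_n$ is a multihomogeneous prime not containing it. The extra variable is therefore harmless. The index $n$ in \cite{MR} is our $n+1$.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Commutative algebra: generators and initial ideals}
\label{sec:comalg}

In this section $R=K[x_e:e\in\mathcal E]$ is a polynomial ring on any finite set $\mathcal E$.

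\subsection{Minimal generators and weights}\label{sec:weights}
Let $\af\subset R$ be a homogeneous ideal. By Nakayama's lemma, homogeneous elements generate $\af$ minimally exactly when their classes form a basis of $\af/\mf\af$. The dimension of the degree $d$ part of this space is the Betti number $\beta_{1,d}(R/\af)$.

Given integer weights $w$ on the variables, let $\ini_w(f)$ be the sum of the terms of $f$ of largest weight. Let $\ini_w(\af)$ be the ideal generated by the $\ini_w(f)$ with $f\in\af$. It is a flat degeneration of $\af$ and has the same Hilbert function (see \cite[Chapter~15]{Eisenbud}).

\subsection{Multiplicity-free varieties}
Suppose that $K$ is algebraically closed. Let $Y\subseteq(\PP^1)^{\mathcal E}$ be an irreducible subvariety, with prime ideal $P$ in $S=K[x_e,u_e:e\in\mathcal E]$. One calls $Y$ {\em multiplicity-free} if every projection $Y\to(\PP^1)^F$, with $F\subseteq\mathcal E$, that is dominant and generically finite has degree $1$.

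\begin{Theorem}[Brion \cite{Brion}; see also \cite{CDG2,CCC}]\label{thm:Brion}
If $Y$ is multiplicity-free, then for every term order the ideal $\ini(P)$ is squarefree and $S/\ini(P)$ is Cohen--Macaulay.
\end{Theorem}

The theorem is usually stated for the multigraded generic initial ideal $\gin(P)$. A radical Borel-fixed ideal is the only Borel-fixed ideal with its multigraded Hilbert function (\cite{CDG1}). So $\gin(\ini(P))=\gin(P)$, and both properties pass from this ideal to $\ini(P)$.

\begin{Proposition}\label{prop:ratios}
Let $\ell_e\neq0$ and $\ell'_e$, for $e\in\mathcal E$, be linear forms in indeterminates $\xi=(\xi_1,\ldots,\xi_N)$. Let $\af\subset R$ be the ideal of relations among the ratios $r_e=\ell'_e/\ell_e$. Then for every term order $<$ the ideal $\ini_<(\af)$ is squarefree and $R/\ini_<(\af)$ is Cohen--Macaulay.
\end{Proposition}

\begin{proof}
The formation of $\af$ and $\ini_<(\af)$ commutes with field extension, so we may assume that $K$ is algebraically closed. Let $Y$ be the closure of $V(\af)$ in $(\PP^1)^{\mathcal E}$.

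Fix $F\subseteq\mathcal E$ and put $L=K(r_e:e\in F)$. We show that $K(\xi)$ is purely transcendental over $L$. Let $b_1,\ldots,b_s\in L^N$ be a basis for the solutions of the linear equations $\ell'_e-r_e\ell_e=0$, $e\in F$. The vector $\xi$ is a solution over $K(\xi)$. So $\xi=\sum\tau_jb_j$ with $K(\xi)=L(\tau_1,\ldots,\tau_s)$.

Now put $\xi'=\sum T_jb_j$, where the $T_j$ are new indeterminates. We have $\ell_e(\xi')\neq0$, since it specializes to $\ell_e(\xi)$. Hence $r_e=\ell'_e(\xi')/\ell_e(\xi')$ for $e\in F$. The $T_j$ are $L$-linear combinations of the entries of $\xi'$, so $L(T)=K(\xi')$. It follows that
\[
\trdeg_KL+s\leq N=\trdeg_K L(\tau_1,\ldots,\tau_s)\ .
\]
Thus the $\tau_j$ are algebraically independent over $L$.

In particular $L$ is algebraically closed in $K(\xi)$. If the function field of $Y$ is finite over $L$, it therefore equals $L$. So $Y$ is multiplicity-free.

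Order the monomials of $S$ by comparing their $x$-parts with $<$, and break ties by any term order on the $u$-parts. If a polynomial is homogeneous in each pair $(x_e,u_e)$, then its monomials have distinct $x$-parts. So $\ini_<(\af)$ is obtained from $\ini(P)$ by setting every $u_e$ equal to $1$. Consequently a Laurent polynomial ring over $R/\ini_<(\af)$ is a localization of $S/\ini(P)$, and the result follows from Theorem~\ref{thm:Brion}.
\end{proof}

Both $\sigma$ and $\phi$ are given by ratios of linear forms, so we obtain the following.

\begin{Corollary}\label{cor:initial}
For every term order, the initial ideals of $J_n$ and $I_n$ are squarefree and have Cohen--Macaulay quotients. In particular $R_n/J_n$ is Cohen--Macaulay.
\end{Corollary}

The rest of the paper does not depend on Theorem~\ref{thm:Brion}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Tree determinants and wheels}
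\label{sec:det}

Throughout this section $A\subseteq[n]$ has $d+1\geq2$ elements. We put $q=\min A$ and $A'=A\setminus\{q\}$.

\subsection{Tree determinants}
Define a linear map
\[
\partial:E(A)\to R_n\otimes\Div^0(A)\ ,\qquad \partial(\eps_{ij})=x_{ij}\big((i)-(j)\big)\ .
\]

\begin{Definition}
For $c_1,\ldots,c_d\in E(A)$, the {\em tree determinant} $[c_1,\ldots,c_d]_A\in R_n$ is the determinant of $\partial c_1,\ldots,\partial c_d$ in the basis $e_a=(a)-(q)$, $a\in A'$, taken in increasing order.
\end{Definition}

\begin{Lemma}\label{lem:det}
\begin{itemize}
\item[]
\item[(a)] Every monomial of $[c_1,\ldots,c_d]_A$ is a spanning tree of $A$.
\item[(b)] Suppose that $B\subseteq A$ has $l+1\geq 2$ elements and $c_1,\ldots,c_l\in E(B)$. Then
\[
[c_1,\ldots,c_d]_A=\pm[c_1,\ldots,c_l]_B\cdot g\ ,
\]
where $g$ is the determinant of the images of $\partial c_{l+1},\ldots,\partial c_d$ with respect to a $\ZZ$-basis of $\Div^0(A)/\Div^0(B)$. If $B\neq A$ then $g\in\mf$.
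\end{itemize}
\end{Lemma}

\begin{proof}
For (a), expand multilinearly. The divisors $(i)-(j)$ of $d$ edges are independent only if these edges form a spanning tree. For (b), extend a $\ZZ$-basis of $\Div^0(B)$ to one of $\Div^0(A)$. The matrix is then block triangular.
\end{proof}

\begin{Definition}
Let $h,j,k$ be distinct vertices. We call $\eps_{hj}+\eps_{jk}+\eps_{kh}$ a {\em triangle}. If $j,k<h$, we call $\eps_{hj}-\eps_{hk}$ a {\em fork} with {\em head} $h$. Let $Z(A)$ and $U(A)$ be the subspaces of $E(A)$ spanned by the triangles and by the forks, respectively.
\end{Definition}

A tree determinant of forks is multihomogeneous, and its multidegree is the sum of their heads.

\begin{Notation}
Statements about $(C,\af)$ apply to both of the pairs $(Z,I_n)$ and $(U,J_n)$.
\end{Notation}

\begin{Lemma}\label{lem:vanish}
If $c_1,\ldots,c_d\in C(A)$ then $[c_1,\ldots,c_d]_A\in\af$.
\end{Lemma}

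\begin{proof}
The functional $(i)\mapsto p_i$ is nonzero on $\Div^0(A)$. It sends $\sigma(\partial\eps_{ij})$ to $y_i-y_j$, so it kills $\sigma(\partial c)$ for every triangle $c$. It sends $\phi(\partial\eps_{ij})$ to $t_i$ when $i>j$, so it kills $\phi(\partial c)$ for every fork $c$. In both cases the matrix becomes singular.
\end{proof}

\subsection{Wheels}

\begin{Lemma}\label{lem:eta}
Forgetting the edges at $q$ is an isomorphism $C(A)\to E(A')$. Its inverse $\eta$ is given, for $i>j$, by
\[
\eta(\eps_{ij})=
\begin{cases}
\eps_{ij}+\eps_{jq}+\eps_{qi}, &\text{if $C=Z$;}\\
\eps_{ij}-\eps_{iq}, &\text{if $C=U$.}
\end{cases}
\]
For $B\subseteq A'$, the map $\eta$ sends $E(B)$ into $C(B\cup\{q\})$ and is the identity on $C(B)$.
\end{Lemma}

\begin{proof}
Write $c=\sum_{i>j}c_{ij}\eps_{ij}$ and $c_{ji}=-c_{ij}$. For every $i$ we have $\sum_{j\neq i}c_{ij}=0$ if $c\in Z(A)$, and $\sum_{j<i}c_{ij}=0$ if $c\in U(A)$. So each $c_{iq}$ is determined by the other coefficients, and the forgetful map is injective. The formula for $\eta$ gives a right inverse, and the last assertions follow.
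\end{proof}

For distinct $i,j\in A'$ we have
\[
\partial\eta(\eps_{ij})=\lambda_{ij}e_i-\lambda_{ji}e_j\ ,\qquad\text{where}\quad
\lambda_{ij}=
\begin{cases}
x_{ij}, &\text{if $C=U$ and $i<j$;}\\
x_{ij}-x_{iq}, &\text{otherwise.}
\end{cases}
\]

\begin{Definition}
Let $d\geq3$ and let $\pi=(v_1,\ldots,v_d)$ be an ordering of $A'$. We think of $\pi$ as a Hamiltonian cycle on $A'$, and put $v_{d+1}=v_1$. The associated {\em wheel} is
\[
W(\pi)=\prod_{s=1}^d\lambda_{v_sv_{s+1}}-\prod_{s=1}^d\lambda_{v_{s+1}v_s}\ .
\]
\end{Definition}

The matrix of the $\partial\eta(\eps_{v_sv_{s+1}})$ in the basis $e_{v_1},\ldots,e_{v_d}$ is cyclically bidiagonal. Its determinant has just two terms, and we get
\begin{equation}\label{eq:wheel}
[\eta(\eps_{v_1v_2}),\ldots,\eta(\eps_{v_dv_1})]_A=\pm W(\pi)\ .
\end{equation}
Hence $W(\pi)\in\af$. For $C=Z$ these are the wheel polynomials of \cite{Martin06}.

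\begin{Definition}\label{def:fA}
Let $A=\{a_0<a_1<\cdots<a_d\}$ with $d\geq3$. We write $f_A\in J_n$ for the wheel of the increasing cycle $(a_1,\ldots,a_d)$ in the case $C=U$:
\[
f_A=(x_{a_da_1}-x_{a_da_0})\prod_{s=2}^{d}x_{a_sa_{s-1}}\ -\ x_{a_da_1}\prod_{s=2}^{d}(x_{a_sa_{s-1}}-x_{a_sa_0})\ .
\]
Its multidegree is $(a_2)+\cdots+(a_{d-1})+2(a_d)$.
\end{Definition}

\begin{Example}\label{ex:cubics}
Let $A=[4]$. Then
\[
f_A=x_{32}x_{41}x_{42}+x_{31}x_{42}x_{43}-x_{31}x_{41}x_{42}-x_{32}x_{41}x_{43}
\]
is the equation of $\Mbar_{0,5}$ in $\PP^1\times\PP^2$. For $C=Z$, expanding the two products gives
\begin{equation}\label{eq:K4}
W(2,3,4)=\sum\sgn(a,b,c,e)\,x_{ab}x_{bc}x_{ce}\ .
\end{equation}
Here the sum is over the $12$ orderings $(a,b,c,e)$ of $[4]$ up to reversal. We call this polynomial, and its analogues for the other sets of four vertices, {\em Martin's cubics}.
\end{Example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
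\section{Syzygies and generating sets for $J_n$ and $I_n$}
\label{sec:syz}

Let $\bfr_n\subseteq J_n$ be the ideal generated by the tree determinants of forks, for all $A\subseteq[n]$. We will prove that $\bfr_n=J_n$ by induction on $n$.

\subsection{Contraction and leading coefficients}
Write $z_j=x_{nj}$, so that $R_n=R_{n-1}[z_1,\ldots,z_{n-1}]$.

\begin{Definition}
For $1\leq i\leq n-1$ let $S_i=R_{n-1}[z_1,\ldots,z_{i-1}]$. The {\em contraction map} $\kappa_i:S_i\to R_{n-1}$ is the $R_{n-1}$-algebra homomorphism with $\kappa_i(z_j)=x_{ij}$.
\end{Definition}

On multigraphs, $\kappa_i$ merges the vertex $n$ into the vertex $i$.

\begin{Lemma}\label{lem:contract}
Let $f\in J_n$ be multihomogeneous. Suppose that $f=z_i^rg+f'$, where $r\geq0$, $g\in S_i$, and every monomial of $f'$ has degree less than $r$ in $z_i$. Then $\kappa_i(g)\in J_{n-1}$.
\end{Lemma}

When $r=0$ the hypothesis says that $f=g\in S_i$.

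\begin{proof}
Let $b$ be the degree of $g$ in the $z$-variables. Multiply the identity $\phi(f)=0$ by $(p_n-p_i)^r$ and set $p_n=p_i$. The contribution of $f'$ vanishes. For $j<i$ the function $\phi(z_j)$ becomes $(t_n/t_i)\,\phi(x_{ij})$. We are left with $t_n^r(t_n/t_i)^b\,\phi(\kappa_i(g))=0$.
\end{proof}

In other words, the coefficients of $g$ form a syzygy, over $R_{n-1}/J_{n-1}$, among the monomials of degree $b$ in $x_{i1},\ldots,x_{i,i-1}$. The next result is a converse. It is the counterpart, in our setting, of Schreyer's theorem (see \cite[Theorem~15.10]{Eisenbud}) as it is used in \cite{MS}.

\begin{Proposition}\label{prop:lift}
Let $g\in S_i$ be multihomogeneous with $\kappa_i(g)\in\bfr_{n-1}$. Then $z_ig-h\in\bfr_n$ for some $h\in S_i$ of the same multidegree as $z_ig$.
\end{Proposition}

\begin{proof}
The set
\[
\mathcal L=\{g\in S_i:\ z_ig\in\bfr_n+S_i\}
\]
is an ideal of $S_i$ containing $\bfr_{n-1}$. Since $\bfr_n$ is multihomogeneous, it is enough to show that $g\in\mathcal L$. To {\em raise} a variable $x_{ij}$ with head $i$ is to replace it with $z_j$. To raise a fork $\eps_{ij}-\eps_{ik}$ with head $i$ is to replace it with $\eps_{nj}-\eps_{nk}$.

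\medskip

\noindent{\bf Claim 1.} Let $A\subseteq[n-1]$ have $d+1$ elements, and let $c_1,\ldots,c_d$ be forks in $E(A)$. Let $c'_1,\ldots,c'_d$ be obtained by raising at least one of those with head $i$. Let $G$ be the determinant of $\partial c'_1,\ldots,\partial c'_d$ after replacing the symbol $(n)$ with $(i)$. Then $G\in\mathcal L$ and $\kappa_i(G)=[c_1,\ldots,c_d]_A$.

\medskip

It is clear that $G\in S_i$ and that $\kappa_i(G)$ is as stated. Since some fork has head $i$, the set $A$ contains $i$ and a vertex $k<i$. By linearity in the last argument,
\[
[c'_1,\ldots,c'_d,\eps_{ni}-\eps_{nk}]_{A\cup\{n\}}=[c'_1,\ldots,c'_d,\eps_{ni}]_{A\cup\{n\}}-[c'_1,\ldots,c'_d,\eps_{nk}]_{A\cup\{n\}}\ .
\]
The left side lies in $\bfr_n$. The first term on the right is $\pm z_iG$, by Lemma~\ref{lem:det}(b) with $B=\{i,n\}$. The second term lies in $S_i$.

\medskip

\noindent{\bf Claim 2.} Every multihomogeneous element of $\ker\kappa_i$ lies in $\mathcal L$.

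\medskip

Such an element is a linear combination of differences of monomials with the same multidegree and the same image. Two such monomials are related by a sequence of exchanges $x_{ij}z_k\leftrightarrow x_{ik}z_j$ with $j,k<i$. Apply Claim 1 with $A=\{i,j,k\}$ and $c_1=c_2=\eps_{ij}-\eps_{ik}$, raising only $c_2$. We get $G=\pm(x_{ij}z_k-x_{ik}z_j)\in\mathcal L$, as needed.

\medskip

Now let $b$ be the degree of $g$ in the $z$-variables. Write $\kappa_i(g)$ as a linear combination of products $\mu\cdot[c_1,\ldots,c_d]_A$, where $\mu$ is a monomial and the $c_s$ are forks. We may assume that the multidegree of each product is that of $g$ with $b(n)$ replaced by $b(i)$. Then, in each product, at least $b$ of the forks and of the variables in $\mu$ (counted with multiplicity) have head $i$. Raise exactly $b$ of them. If some fork is raised, replace the determinant by the polynomial $G$ of Claim 1. Otherwise the determinant is unchanged and lies in $\bfr_{n-1}$.

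In either case we obtain an element of $\mathcal L$ that has the multidegree of $g$ and contracts to the given product. Taking the same linear combination of these elements gives $g'\in\mathcal L$ with $\kappa_i(g-g')=0$. By Claim 2, $g\in\mathcal L$.
\end{proof}

\subsection{Generators}

\begin{Definition}\label{def:label}
Let $\mu$ be a monomial involving some $z$-variable. Its {\em label} is the pair $(i,r)$, where $i$ is the largest index with $z_i\mid\mu$ and $r$ is the exponent of $z_i$. We order labels lexicographically.
\end{Definition}

\begin{Theorem}\label{thm:generate}
The ideal $J_n$ is generated by the tree determinants of forks.
\end{Theorem}

\begin{proof}
We have $J_2=0$. Assume that $J_{n-1}=\bfr_{n-1}$, and let $f\in J_n$ be nonzero and multihomogeneous. If $f$ involves no $z$-variable then $f\in J_{n-1}\subseteq\bfr_n$.

Otherwise let $(i,r)$ be the largest label of a monomial of $f$. Write $f=z_i^rg+f'$, where $g\in S_i$ and all monomials of $f'$ have smaller labels. By Lemma~\ref{lem:contract} we have $\kappa_i(g)\in\bfr_{n-1}$. Let $h$ be as in Proposition~\ref{prop:lift}. Then
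\[
f\equiv z_i^{r-1}h+f'\pmod{\bfr_n}\ .
\]
The right side has the same multidegree as $f$, and all of its labels are smaller than $(i,r)$. Only finitely many labels occur in a given multidegree, so repeating this step shows that $f\in\bfr_n$.
\end{proof}

\begin{Theorem}\label{thm:degeneration}
Give $x_{ij}$ the weight $w_{ij}=\max(i,j)$. Then $\ini_w(I_n)=J_n$, and $I_n$ is generated by the tree determinants of triangles.
\end{Theorem}

\begin{proof}
Substitute $y_i=t_iT^i$ for a new indeterminate $T$. For $i>j$ the slope $\sigma(x_{ij})$ becomes $T^i\phi(x_{ij})$ plus a term of lower degree in $T$. If $\sigma(f)=0$, comparing top coefficients gives $\phi(\ini_w(f))=0$. Thus $\ini_w(I_n)\subseteq J_n$.

Let $I'\subseteq I_n$ be generated by the tree determinants of triangles. A fork $\eps_{hj}-\eps_{hk}$ becomes a triangle when we add $\eps_{jk}$, and this edge has smaller weight than the other two. Hence every nonzero tree determinant of forks is the initial form of an element of $I'$. By Theorem~\ref{thm:generate},
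\[
J_n\subseteq\ini_w(I')\subseteq\ini_w(I_n)\subseteq J_n\ .
\]
So equality holds throughout. The ideals $I'\subseteq I_n$ then have the same Hilbert function, and they are equal.
\end{proof}

The second assertion of Theorem~\ref{thm:degeneration} also follows from Martin's Gr\"obner basis \cite{Martin06}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Minimal generating sets for $J_n$ and $I_n$}
\label{sec:min}

By \S\ref{sec:syz}, the space $\af/\mf\af$ is spanned by the classes of tree determinants. We now find the linear relations among these classes.

\subsection{Relations among wheels}
Let $A$, $q$, $A'$, and $d$ be as in \S\ref{sec:det}. Define a linear map
\[
\Theta_A:\textstyle\bigwedge^dE(A')\to\af/\mf\af\ ,\qquad c_1\wedge\cdots\wedge c_d\mapsto[\eta(c_1),\ldots,\eta(c_d)]_A\ .
\]
By Lemma~\ref{lem:eta}, the images of the maps $\Theta_A$ span $\af/\mf\af$. For a path $\rho=(v_1,\ldots,v_{l+1})$ put $\eps_\rho=\eps_{v_1v_2}\wedge\cdots\wedge\eps_{v_lv_{l+1}}$. For a Hamiltonian cycle $\pi=(v_1,\ldots,v_d)$ on $A'$ put
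\[
\langle\pi\rangle=\Theta_A(\eps_{v_1v_2}\wedge\cdots\wedge\eps_{v_{d-1}v_d}\wedge\eps_{v_dv_1})\ .
\]
By \eqref{eq:wheel} this is the class of $\pm W(\pi)$. Rotating or reflecting $\pi$ changes it at most by a sign. An {\em arc} of $\pi$ is a sequence of distinct, cyclically consecutive vertices, read in either direction.

\begin{Lemma}\label{lem:ham}
The map $\Theta_A$ kills the wedge product of any $d$ edges that do not form a Hamiltonian cycle on $A'$. Hence $\af/\mf\af$ is spanned by the classes $\langle\pi\rangle$, as $A$ runs over the sets with at least four elements.
\end{Lemma}

\begin{proof}
Any $d$ distinct edges on $d$ vertices contain a cycle, say with vertex set $B$. Under our hypothesis $B\neq A'$. The $|B|$ edges of this cycle are sent by $\eta$ into $C(B\cup\{q\})$. By Lemma~\ref{lem:det}(b) and Lemma~\ref{lem:vanish}, the determinant lies in $\mf\af$.
\end{proof}

The subsets of $A$ that avoid $q$ give further relations.

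\begin{Lemma}\label{lem:relation}
Let $\pi=(v_1,\ldots,v_d)$, let $2\leq l\leq d-1$, and put $B=\{v_1,\ldots,v_{l+1}\}$. For every $\gamma\in\bigwedge^lC(B)$ we have
\[
\sum_\rho\gamma_\rho\,\langle\rho,v_{l+2},\ldots,v_d\rangle=0\ .
\]
Here $\rho$ runs over the Hamiltonian paths on $B$ from $v_1$ to $v_{l+1}$, and $\gamma_\rho$ is the coefficient of $\eps_\rho$ in $\gamma$.
\end{Lemma}

\begin{proof}
Let $\delta$ be the wedge product along the path $(v_{l+1},\ldots,v_d,v_1)$. The map $\eta$ is the identity on $C(B)$, and $B\neq A$. So Lemma~\ref{lem:det}(b) and Lemma~\ref{lem:vanish} give $\Theta_A(\gamma\wedge\delta)=0$. A set of $l$ edges on $B$ completes this path to a Hamiltonian cycle exactly when it is one of the paths $\rho$. Now expand $\gamma$ and apply Lemma~\ref{lem:ham}.
\end{proof}

After a rotation or reflection, Lemma~\ref{lem:relation} applies to any arc with at least three vertices.

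\subsection{The moduli ideal}
In this subsection $(C,\af)=(U,J_n)$.

\begin{Lemma}\label{lem:moves}
Let $\pi$ be a Hamiltonian cycle on $A'$, and let $Y$ be a nonempty arc of $\pi$.
\begin{itemize}
\item[(a)] If $(j,Y,k)$ is an arc with $j,k<\min Y$, then reversing $Y$ changes $\langle\pi\rangle$ at most by a sign.
\item[(b)] If $(u,i,Y,k)$ is an arc with $i,k<u<\min Y$, then $\langle\pi\rangle=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) We may assume that the first vertex $a$ and the last vertex $b$ of $Y$ are distinct. Consider the wedge product of forks
\[
\gamma=(\eps_{aj}-\eps_{ak})\wedge(\eps_{bk}-\eps_{bj})\wedge\bigwedge(\eps_{hh'}-\eps_{hj})\ ,
\]
where $\{h>h'\}$ runs over the edges of the path $Y$. A Hamiltonian path from $j$ to $k$ has exactly one edge at each of $j$ and $k$. The first two factors already contribute two edges at these vertices, so each remaining factor must contribute $\eps_{hh'}$. Thus only two paths occur in $\gamma$, namely $(j,Y,k)$ and the path obtained by reversing $Y$. Both have coefficient $\pm1$, and Lemma~\ref{lem:relation} gives the result.

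\medskip

(b) This time take
\[
\gamma=(\eps_{ui}-\eps_{uk})\wedge\bigwedge(\eps_{hh'}-\eps_{hu})\ ,
\]
where $\{h>h'\}$ runs over the edges of the path $(i,Y,k)$. Each head $h$ lies in $Y$, so all factors are forks. A Hamiltonian path from $u$ to $k$ has one edge at $u$, and it comes from the first factor. So the other factors contribute the path $(i,Y,k)$, and then the first must contribute $\eps_{ui}$. The relation in Lemma~\ref{lem:relation} therefore has the single term $\pm\langle\pi\rangle$.
\end{proof}

\begin{Proposition}\label{prop:span}
For $|A|\geq4$, the image of $\Theta_A$ is spanned by the class of $f_A$.
\end{Proposition}

\begin{proof}
Write $A'=\{a_1<\cdots<a_d\}$. Call a vertex of a Hamiltonian cycle $\pi$ a {\em valley} if it is smaller than both of its neighbors. The vertex $a_1$ is always a valley. If an arc contains no valley, then its smallest vertex is one of its ends. There are two cases.

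\medskip

$\bullet$ Suppose that $\pi$ has a valley other than $a_1$. Let $i$ be the largest valley. Let $X$ and $Y$ be the maximal arcs of vertices larger than $i$ on the two sides of $i$. They are nonempty and contain no valley, and they are disjoint because $a_1<i$. The cycle passes through
\[
j,\ X,\ i,\ Y,\ k
\]
for some $j,k<i$, which may coincide. By symmetry we may assume that $u=\min X$ is smaller than $\min Y$. The vertex $u$ is an end of $X$. By Lemma~\ref{lem:moves}(a) applied to $(j,X,i)$, we may assume that $u$ is next to $i$. Then $\langle\pi\rangle=0$ by Lemma~\ref{lem:moves}(b).

\medskip

$\bullet$ Suppose that $a_1$ is the only valley. Then $a_2$ is next to $a_1$. After a rotation or reflection we have $\pi=(a_1,\ldots,a_s,Y)$ for some $s\geq2$. If $Y$ is nonempty, then $a_{s+1}$ is one of its ends. By Lemma~\ref{lem:moves}(a) applied to $(a_s,Y,a_1)$, we may reverse $Y$ if necessary so that $a_{s+1}$ comes first. This creates no new valley. Continuing in this way we get $\langle\pi\rangle=\pm\langle a_1,\ldots,a_d\rangle$, which is the class of $\pm f_A$.
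\end{proof}

We use contraction to show that there are no more relations.

\begin{Theorem}\label{thm:MR}
Over any field, the polynomials $f_A$, for $A\subseteq[n]$ with $|A|\geq4$, form a minimal generating set of $J_n$.
\end{Theorem}

\begin{proof}
They generate by Lemma~\ref{lem:ham} and Proposition~\ref{prop:span}. Hence $\mf J_n$ is spanned by the products $\mu f_B$, where $\mu\neq1$ is a monomial.

By Lemma~\ref{lem:det}(a), all monomials of $f_A$ have the same partition, and its only nonsingleton block is $A$. Likewise all monomials of $\mu f_B$ have the same partition and the same multidegree. Suppose that a nontrivial linear combination of the $f_A$ lies in $\mf J_n$. Separating terms by partition and multidegree, we find that some single $f_A$ is a linear combination of products $\mu f_B$ that have its partition and its multidegree. These products only involve vertices of $A$. After an order-preserving relabeling, it is therefore enough to prove that
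\begin{equation}\label{eq:notin}
f_{[n]}\notin\mf J_n\qquad\text{for all } n\geq4\ .
\end{equation}

This holds for $n=4$, since $J_4$ is generated by the nonzero cubic $f_{[4]}$. Let $n\geq5$, and suppose that $f_{[n]}$ is a linear combination of products $\mu f_B$ as above. Every monomial of such a product is a connected multigraph on $[n]$ with $n-1$ edges. So it is a tree, and in particular it is squarefree.

For $f=z_{n-1}g+f'$ with $g,f'\in S_{n-1}$, put $D(f)=\kappa_{n-1}(g)$. One reads off from Definition~\ref{def:fA} that
\[
D(f_{[n]})=f_{[n-1]}\ .
\]
By induction we will have a contradiction once we show that $D(\mu f_B)\in\mf J_{n-1}$ for each product, where $\mf$ now refers to $R_{n-1}$.

\medskip

$\bullet$ If $z_{n-1}\nmid\mu$, then $D(\mu f_B)=\kappa_{n-1}(\mu)D(f_B)$. The first factor is in $\mf$, and the second is in $J_{n-1}$ by Lemma~\ref{lem:contract}.

\medskip

$\bullet$ If $\mu=z_{n-1}\mu'$, then $\mu'$ and $f_B$ lie in $S_{n-1}$, and $D(\mu f_B)=\kappa_{n-1}(\mu')\kappa_{n-1}(f_B)$. The second factor is in $J_{n-1}$ by Lemma~\ref{lem:contract} with $r=0$. It remains to see that $\mu'\neq1$. If $\mu'=1$, then $f_B$ has multidegree $(3)+(4)+\cdots+(n)$. This is impossible, because the multidegree of $f_B$ has coefficient $2$ at $\max B$.

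\medskip

This proves \eqref{eq:notin}.
\end{proof}

\subsection{The slope ideal}
In this subsection $(C,\af)=(Z,I_n)$.

\begin{Proposition}\label{prop:two}
Let $|A|\geq5$. Then the classes $\langle\pi\rangle$ of the Hamiltonian cycles on $A'$ agree up to sign, and $2\langle\pi\rangle=0$.
\end{Proposition}

\begin{proof}
Let $(a,b,c,e)$ be an arc of $\pi$, and consider the wedge product of triangles
\[
\gamma=(\eps_{ab}+\eps_{bc}+\eps_{ca})\wedge(\eps_{ac}+\eps_{ce}+\eps_{ea})\wedge(\eps_{ab}+\eps_{be}+\eps_{ea})\ .
\]
There are two Hamiltonian paths from $a$ to $e$. They occur in $\gamma$ as
\[
\eps_{bc}\wedge\eps_{ce}\wedge\eps_{ab}=\eps_{ab}\wedge\eps_{bc}\wedge\eps_{ce}
\quad\text{and}\quad
\eps_{bc}\wedge\eps_{ac}\wedge\eps_{be}=\eps_{ac}\wedge\eps_{cb}\wedge\eps_{be}\ .
\]
So both have coefficient $1$, and Lemma~\ref{lem:relation} gives
\[
\langle a,b,c,e,\ldots\rangle=-\langle a,c,b,e,\ldots\rangle\ .
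\]
A rotation multiplies both sides by the same sign. Since $d\geq4$, any two neighbors in $\pi$ are the middle vertices of an arc with four vertices. Hence interchanging two neighbors always changes the sign of $\langle\pi\rangle$. This gives the first assertion.

We now compute the class of the reflected cycle in two ways. Reversing $v_2,\ldots,v_d$ takes $\binom{d-1}2$ interchanges of neighbors, so
\[
\langle v_1,v_d,\ldots,v_2\rangle=(-1)^{\binom{d-1}{2}}\langle v_1,v_2,\ldots,v_d\rangle\ .
\]
On the other hand, the reflection reverses the order of the $d$ factors of the wedge product and negates each of them. So
\[
\langle v_1,v_d,\ldots,v_2\rangle=(-1)^{\binom{d}{2}+d}\langle v_1,v_2,\ldots,v_d\rangle\ .
\]
The exponents differ by $2d-1$, which is odd. Therefore $2\langle\pi\rangle=0$.
\end{proof}

\begin{Proposition}\label{prop:char2}
Let $\chara K=2$ and $|A|=5$. Then $I_n$ contains a linear combination of spanning trees of $A$ that is not in the ideal generated by Martin's cubics.
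\end{Proposition}

\begin{proof}
Identify $A$ with $\ZZ/5\ZZ$ and take signs of orderings relative to $(0,1,2,3,4)$. We first work over $\ZZ$. For $a\in A$ let
\[
\tau_a=\sum\sgn(a,b,c,e,g)\,x_{bc}x_{ce}x_{eg}\ ,
\]
summed over the orderings $(b,c,e,g)$ of $A\setminus\{a\}$ up to reversal. By \eqref{eq:K4}, this is Martin's cubic on $A\setminus\{a\}$ up to sign. Let
\[
H=\sum\sgn(a,b,c,e,g)\,x_{ab}x_{bc}x_{ce}x_{eg}\ ,
\]
summed over the $60$ orderings of $A$ up to reversal. Both sums make sense, since reversing four or five letters is an even permutation. We claim that
\begin{equation}\label{eq:2H}
\sum_{a\in A}\ \sum_{v\neq a}x_{av}\,\tau_a=2H\ .
\end{equation}
Each monomial on the left is obtained by attaching a leaf to a path with four vertices. A path $(a,b,c,e,g)$ arises once from each of its two leaves, with the equal signs $\sgn(a,b,c,e,g)$ and $\sgn(g,a,b,c,e)$. Any other monomial has the form $x_{ac}x_{bc}x_{ce}x_{eg}$. It arises from the leaves $a$ and $b$, with the opposite signs $\sgn(a,b,c,e,g)$ and $\sgn(b,a,c,e,g)$. This proves \eqref{eq:2H}.

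So $\sigma(H)=0$ in characteristic zero. After clearing denominators this is an identity in $\ZZ[p,y]$. Hence $H\in I_n$ over every field.

Now let $\chara K=2$. For $i\in A$ let $P_i$ be the monomial of the path
\[
(i,\ i+1,\ i+4,\ i+3,\ i+2)\ ,
\]
and let $\chi(f)$ be the sum of the coefficients of these five distinct monomials in $f$. Then $\chi(H)=5=1$. It suffices to show that $\chi$ kills every product of a variable and one of Martin's cubics. The only such products that contain a spanning tree of $A$ are the $\pm x_{av}\tau_a$ with $a,v\in A$. The monomial $P_i$ occurs in $x_{av}\tau_a$ exactly when $(a,v)$ is $(i,i+1)$ or $(i+2,i+3)$. So $x_{a,a+1}\tau_a$ contains exactly two of the five monomials, namely $P_a$ and $P_{a-2}$, and the other products contain none. In all cases $\chi$ vanishes.
\end{proof}

\begin{Theorem}\label{thm:Martin}
Martin's cubics generate $I_n$ if and only if $\chara K\neq2$ or $n\leq4$. In characteristic $2$, the ideal $I_n$ is generated by one wheel for each $A\subseteq[n]$ with $|A|\geq4$.
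\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:ham} the wheels generate $I_n$. For $|A|=4$ there is only one wheel up to sign, and it is Martin's cubic. For $|A|\geq5$, Proposition~\ref{prop:two} shows that one wheel suffices, and that none is needed when $2$ is invertible. The failure in characteristic $2$ for $n\geq5$ is Proposition~\ref{prop:char2}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Betti numbers and Hilbert functions}
\label{sec:betti}

\begin{Corollary}\label{cor:betti}
Over any field,
\[
\beta_{1,d}(R_n/J_n)=\binom{n}{d+1}\quad\text{for } d\geq3\ ,
\]
and $\beta_{1,d}(R_n/J_n)=0$ for $d\leq2$. More precisely, for each chain $i_1<\cdots<i_s$ with $s\geq2$, the ideal $J_n$ has $\binom{i_1-1}{2}$ minimal generators of multidegree $(i_1)+\cdots+(i_{s-1})+2(i_s)$. It has none in any other multidegree.
\end{Corollary}

\begin{proof}
This follows from Theorem~\ref{thm:MR}. The multidegree of $f_A$ determines all elements of $A$ except the two smallest, and these can be any two vertices smaller than $i_1$.
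\end{proof}

Corollaries~\ref{cor:betti} and \ref{cor:initial} are parts (a) and (c) of the conjecture of Monin and Rana. By Theorem~\ref{thm:degeneration}, the rings $R_n/J_n$ and $R_n/I_n$ have the same Hilbert series, and the latter is computed in \cite{Martin06}. In particular, the degree formulas of \cite{CGM} and \cite{Martin06} are equivalent to each other.

\begin{Example}
The ideal of $\Mbar_{0,6}$ has five cubics and one quartic as minimal generators. The ideal of $\Mbar_{0,7}$ has $15$ cubics, $6$ quartics, and one quintic. In general $J_n$ has $2^n-1-n-\binom n2-\binom n3$ minimal generators. By contrast, if $\chara K\neq2$ then $I_n$ has only $\binom n4$. So the passage from $I_n$ to its initial ideal $J_n$ increases the number of generators from polynomial to exponential in $n$. For the ideals of \cite{MS}, no Betti number increases.
\end{Example}

The argument of \S\ref{sec:syz} also determines the multigraded Hilbert function. For $D\in\Div([n])$ let $h_n(D)$ be the dimension of the part of $R_n/J_n$ of multidegree $D$.

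\begin{Proposition}\label{prop:hilbert}
Let $D$ be a nonnegative combination of $(2),\ldots,(n-1)$, and let $m\geq1$. Then
\[
h_n\big(D+m(n)\big)=h_{n-1}(D)+\sum_{i=2}^{n-1}\ \sum_{b=0}^{m-1}h_{n-1}\big(D+b(i)\big)\ .
\]
\end{Proposition}

\begin{proof}
Filter the part of $R_n/J_n$ of multidegree $D+m(n)$ by the labels of Definition~\ref{def:label}. The possible labels are $(1,m)$ and the pairs $(i,r)$ with $2\leq i\leq n-1$ and $1\leq r\leq m$. On the quotient indexed by $(i,r)$, consider the map $z_i^rg\mapsto\kappa_i(g)$ to the part of $R_{n-1}/J_{n-1}$ of multidegree $D+(m-r)(i)$. It is well defined by Lemma~\ref{lem:contract}. It is injective by Proposition~\ref{prop:lift} and Theorem~\ref{thm:generate}. It is surjective because we can raise $m-r$ variables of any monomial in the target.
\end{proof}

\begin{Example}
Let $n=5$, $D=(3)+(4)$, and $m=2$. Since $J_4$ is principal of multidegree $(3)+2(4)$, the values of $h_4$ at $D$, $D+(2)$, $D+(3)$, and $D+(4)$ are $6$, $6$, $9$, and $11$. Therefore
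\[
h_5\big(D+2(5)\big)=6+(6+6)+(6+9)+(6+11)=50\ .
\]
There are $60$ monomials of this multidegree, so $J_5$ has dimension $10$ there. The five cubics have only $9$ monomial multiples of this multidegree. This confirms that the quartic $f_{[5]}$ is needed.
\end{Example}

\begin{Remark}
\begin{itemize}
\item[]
\item[(i)] Let $\chara K=2$. Separating terms by partition in Theorem~\ref{thm:Martin} and Proposition~\ref{prop:char2} gives $\beta_{1,d}(R_n/I_n)\leq\binom n{d+1}$ for $d\geq 3$, with equality for $d=3$ and $d=4$. We have not determined whether equality holds for $d\geq5$. If it does, then $I_n$ and $J_n$ have the same number of generators in characteristic $2$.
\item[(ii)] We have computed only the first Betti numbers. It would be interesting to find the higher Betti numbers of $J_n$, and to know whether they too are independent of the field.
\end{itemize}
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
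\end{document}
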